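# Almost every Wilf class in the generalized factor order has four permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadjiloucas, Michos and Savvidou characterized super-strong Wilf equivalence of permutations in the generalized factor order. We show that, for almost every permutation, their criterion decides ordinary Wilf equivalence up to reversal. Consequently almost every Wilf class in $\mathcal S_n$ has exactly four elements, and there are $(1+o(1))\,n!/4$ classes. We also extend their characterization from permutations to all words.

## 1. Introduction

Words have positive integer letters. Write $|w|$ for the length of $w$, $\|w\|$ for the sum of its letters, and $\tilde w$ for its reversal. The *embedding set* $\mathrm{Em}(u,w)$ consists of the indices $1\le e\le |w|-|u|+1$ such that $w_{e+i-1}\ge u_i$ for all $i$.

Two words $u,v$ are *Wilf equivalent*, written $u\sim v$, if for each length and sum there are equally many $w$ with $\mathrm{Em}(u,w)=\emptyset$ as with $\mathrm{Em}(v,w)=\emptyset$. They are *strongly* Wilf equivalent ($\sim_s$) if the sizes of the embedding sets are equidistributed for each length and sum. They are *super-strongly* Wilf equivalent ($\sim_{ss}$) if the sets themselves are equidistributed.

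The *levels* of $u$ are the sets $A_h(u)=\{i:u_i\ge h\}$ for $h\ge1$.

### Previous results

Kitaev, Liese, Remmel and Sagan [3, §8.4] asked whether the number of permutations Wilf equivalent to a given permutation is always a power of 2.

Hadjiloucas, Michos and Savvidou [2] proved that permutations $u,v\in\mathcal S_n$ satisfy $u\sim_{ss}v$ if and only if corresponding levels have the same consecutive differences, that is, are translates. They deduced that super-strong classes of permutations have size a power of 2.

Fidler, Glasscock, Miceli, Pantone and Xu [1] proved that reversals and *rigid shifts* preserve strong Wilf classes. A rigid shift translates all levels above some height together, keeping the levels nested. They also found equivalences not generated by these moves, such as $234156\sim_s256143$. They asked for the number of strong Wilf classes in $\mathcal S_n$ and computed it for $n\le7$.

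Michos and Savvidou [6] showed that rigid shifts generate $\sim_{ss}$ on permutations, and enumerated the super-strong classes and the shift classes. This gives upper bounds for the numbers of Wilf and strong Wilf classes.

In the other direction, Pantone and Vatter [7] proved that strongly Wilf equivalent words are rearrangements of each other. They conjectured that $\sim$ implies $\sim_s$.

I know of no earlier determination of the Wilf or strong Wilf class of a typical permutation, or of the asymptotic number of such classes.

### New results

For $u\in\mathcal S_n$, let $u^*$ be $u$ with the letters $n-1$ and $n$ exchanged.

**Theorem 1.** *For all but $o(n!)$ permutations $u\in\mathcal S_n$,*
$$\{v\in\mathcal S_n:v\sim u\}=\{u,\ u^*,\ \tilde u,\ \tilde u^*\}.$$
*The numbers of Wilf classes and of strong Wilf classes in $\mathcal S_n$ are both $(1+o(1))\,n!/4$.*

Thus, for almost every $u$ and every $v\in\mathcal S_n$, the weakest hypothesis $u\sim v$ already forces $v$ or $\tilde v$ to satisfy the criterion of [2]. The question of [3] has a positive answer for almost all permutations, and the conjecture of [7] holds within $\mathcal S_n$ for almost all permutations. The counting problem of [1] is solved asymptotically. We do not settle these questions for every permutation. The example from [1] shows that the description in Theorem 1 has nontrivial exceptions.

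**Theorem 2.** *Two arbitrary nonempty words satisfy $u\sim_{ss}v$ if and only if $A_h(v)$ is a translate of $A_h(u)$ for every $h$. The super-strong class of $u$ has exactly*
$$\prod_{1\le h<\max u}\#\{t\in\mathbb Z:\ A_{h+1}(u)+t\subseteq A_h(u)\}$$
*elements.*

Sufficiency in Theorem 2 is implicit in [1]. The new parts are necessity and the count for arbitrary words.

### Outline and tools

The Wilf class of a typical permutation determines the weights of its three-row clusters of each length, but only as a multiset (Section 3). Such a multiset has fewer than $n$ elements, and they fluctuate on a scale of about $n^{3/2}$. A weight altered in a way that has a short description is therefore very unlikely to equal another weight (Section 4). We use this to recover the two ends of the permutation (Section 5), and then the rest (Section 6).

We use two standard results.

* **Concentration** (Maurey [5]; this form follows from Azuma's inequality). If $f:\mathcal S_n\to\mathbb R$ changes by at most $c$ when two entries are exchanged, then $\Pr(|f-\mathbb Ef|\ge t)\le2\exp(-t^2/(2nc^2))$.
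* **Anti-concentration** (Sárközy and Szemerédi [8]). The sum of a uniformly random subset of $N$ distinct positive integers takes any given value with probability at most $C_0N^{-3/2}$, where $C_0$ is an absolute constant.

All probabilities refer to a uniformly random $u\in\mathcal S_n$. "With high probability" means with probability $1-o(1)$ as $n\to\infty$.

## 2. Cluster weights and the proof of Theorem 2

For a word $u$ of length $n$, put $u_i=0$ when $i\notin[n]$. For finite $E\subset\mathbb Z$ define
$$W_u(E)=\sum_{t\in\mathbb Z}\max_{e\in E}u_{t-e}=\sum_{h\ge1}|A_h(u)+E|,\tag{1}$$
with $W_u(\emptyset)=0$. When consecutive copies of $u$ overlap, this is the sum of the letters of a minimal cluster in the sense of [7].

For $a,b,d\ge1$ put
$$R_u(d)=\sum_x\min(u_x,u_{x+d}),\qquad T_u(a,b)=\sum_x\min(u_{x-a},u_x,u_{x+b}),$$
and $V_u(a,b)=W_u(\{0,b,a+b\})$. Inclusion–exclusion for maxima gives
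$$\begin{aligned}W_u(\{0,d\})&=2\|u\|-R_u(d),\\ V_u(a,b)&=3\|u\|-R_u(a)-R_u(b)-R_u(a+b)+T_u(a,b).\end{aligned}\tag{2}$$

For $E\subseteq[N]$, the condition $E\subseteq\mathrm{Em}(u,w)$ imposes a lower bound on each letter of $w$. The words of length $N+n-1$ satisfying it therefore have generating function, by sum,
$$\Big(\frac y{1-y}\Big)^{N+n-1}y^{\,W_u(E)-|E+[n]|}.\tag{3}$$

**Proof of Theorem 2.** Equivalent words have the same length, since $|u|$ is the least length of a word with nonempty embedding set. By (3) and inclusion–exclusion, two words of equal length satisfy $u\sim_{ss}v$ exactly when $W_u=W_v$. By (1), this holds if corresponding levels are translates.

Conversely, suppose $W_u=W_v$. By (2), the quantities $\|\cdot\|$, $R$ and $T$ agree for $u$ and $v$. Each is a sum over levels, counting the points, pairs or triples of a given shape in each level.

Assume inductively that the levels below $h$ are translates, and subtract their contributions. If all remaining levels of both words have at most one element, the remaining part of $\|\cdot\|$ shows that $A_h(u)$ and $A_h(v)$ are both empty or both singletons.

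Otherwise let $d>0$ be the largest diameter of a remaining level of either word. The remaining part of $R(d)$ is positive, so both $A_h(u)$ and $A_h(v)$ have diameter $d$. Every higher level of $u$ with diameter $d$ is a subset of $A_h(u)$ with the same endpoints. Hence, for $0<a<d$, the remaining part of $T_u(a,d-a)$ is positive exactly when $\min A_h(u)+a\in A_h(u)$. The same holds for $v$, so $A_h(u)$ and $A_h(v)$ are translates.

Finally, the words in the class correspond to nested chains of translates of the levels, starting from $[n]$. Choosing the translates in order gives the product formula. ∎

For a permutation, each factor in the product is 1 or 2, because three translates of a nonempty set $A$ cover at least $|A|+2$ points. This recovers the power-of-2 theorem of [2]. For words, every class size $m$ occurs, as $21^{m-1}$ shows.

## 3. What Wilf equivalence determines

**Lemma 3.** *There is a set of $(1-o(1))n!$ permutations, called* regular, *with the following property. If $u\sim v$ are regular, then $R_u=R_v$, and for every $d\le n-1$ the multisets $\{V_u(a,d-a)\}_{0<a<d}$ and $\{V_v(a,d-a)\}_{0<a<d}$ are equal.*

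**Proof.** By (3) and inclusion–exclusion, the Wilf class of $u$ determines
$$P_N=\sum_{E\subseteq[N]}(-1)^{|E|}y^{W_u(E)-|E+[n]|}.$$
So for $1\le d\le n-1$ it determines
$$y^{n+d}(P_{d+1}-2P_d+P_{d-1})=\sum_{\{0,d\}\subseteq E\subseteq[0,d]}(-1)^{|E|}y^{W_u(E)}.\tag{4}$$

The maximum of $k$ distinct entries of a random permutation has mean $(n+1)f(k)$, where $f(k)=k/(k+1)$. Thus, for $E=\{0=e_1<\dots<e_k=d\}$,
$$\frac{\mathbb EW_u(E)}{n+1}=(n-d)f(k)+\sum_{i=1}^{k-1}(e_{i+1}-e_i)\big(f(i)+f(k-i)\big).$$
This equals $\frac23(n-d)+d$ for $k=2$ and $\frac34(n-d)+\frac76d$ for $k=3$. It is at least $\frac45(n-d)+\frac54d$ for $k=4$. These three expressions increase in steps of at least $n/20$.

Call $u$ regular if $|W_u(E)-\mathbb EW_u(E)|\le n^{7/4}$ for all $d$ and all such $E$ with $|E|\le4$. Concentration with $c=8n$ shows that $u$ is regular with high probability.

Since $W_u(E)$ is increasing in $E$, for large $n$ the cases $|E|=2$, $|E|=3$ and $|E|\ge4$ occupy three disjoint ranges of exponents in (4). These ranges are the same for all regular permutations. Comparing the first two ranges and using (2) proves the lemma. ∎

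A *test* is a triple of integers $(a,b,t)$ with $a,b\ge1$ and $a+b\le n-1$. We say that $u$ *passes* it if
$$V_u(a,b)+t=V_u(c,a+b-c)\quad\text{for some }c\in[a+b-1]\setminus\{a,b\}.$$
We call such a $c$ a *witness*.

**Corollary 4.** *Let $u\sim v$ be regular, let $a+b\le n-1$, and put $\delta=T_v-T_u$.*

1. *If $T_v(a,b)\notin\{T_u(a,b),T_u(b,a)\}$, then $u$ passes $(a,b,\delta(a,b))$.*
2. *If $\delta(a,b)+\delta(b,a)\ne0$, then $u$ passes $(a,b,\delta(a,b))$ or $(b,a,\delta(b,a))$.*

**Proof.** By (2), $V-T$ is symmetric in its two arguments and is the same for $u$ and $v$. Apply Lemma 3 with $d=a+b$.

In case 1, $V_v(a,b)$ must occur in the multiset for $u$ at an index other than $a$ and $b$.

In case 2, the submultisets indexed by $\{a,b\}$ differ. Some value then has larger multiplicity in the submultiset for $v$, so it occurs at another index for $u$. ∎

## 4. Passing many tests is unlikely

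A family of tests is *admissible* if one can choose one of the first two entries of each test so that the chosen numbers are distinct and at most $0.8n$.

**Lemma 5.** *There is an event $\mathcal H$ of probability $1-o(1)$ such that the following holds for all large $n$. Let $Z\subseteq[n]$ with $|Z|\le n^{0.95}$, and let $1\le k\le n^{1/200}$. Fix a rule that assigns to the restriction $u|_Z$ either nothing or an admissible family of $4k$ tests. Then*
$$\Pr(\mathcal H\text{ holds, a family is assigned, and }u\text{ passes all its tests})\le n^{-k/3}.$$

**Proof.** *The event $\mathcal H$.* Put $\Lambda=\lfloor n^{1/100}\rfloor$ and $m=\lfloor n/(100\Lambda)\rfloor$. Call the $m$ largest letters *high*, the next $2m$ *middle*, and the rest *low*. Pair the $i$th smallest middle letter with the $i$th largest. The resulting $m$ *couples* have distinct differences $1,3,\dots,2m-1$.

Given $\Gamma\subseteq[n-1]$, call two positions *neighbours* if their distance lies in $\Gamma$. For $e\in\Gamma$, call a couple *$(\Gamma,e)$-active* if both of the following hold:

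* One of its two positions has only low letters as neighbours.
* The other has exactly one neighbour that is not low, and this neighbour is high and at distance $e$.

Let $\mathcal H$ be the event that there are at least $2n^{0.97}$ such couples whenever $|\Gamma|\le\Lambda$, $e\in\Gamma$ and $e\le0.8n$.

Fix $\Gamma$, $e$ and a couple, and let $p,p'$ be the positions of its two letters. With probability $1/5-o(1)$, we have $p\le n/5$ and $p'$ is a neighbour of neither $p$ nor $p+e$. Given this, $u_{p+e}$ is high with probability at least $m/n$. The at most $4\Lambda$ other neighbours of $p$ and $p'$ are then all low with probability at least $1-12\Lambda m/(n-3)\ge0.8$.

So the expected number of active couples is at least $m^2/(10n)=\Omega(n^{0.98})$. Exchanging two entries changes this number by at most $4\Lambda+2$. By concentration, it is below $2n^{0.97}$ with probability $\exp(-\Omega(n^{0.9}))$. A union bound over the at most $n^{\Lambda+1}$ choices of $(\Gamma,e)$ gives $\Pr(\mathcal H)=1-o(1)$.

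*Flips.* To *flip* a couple is to exchange its two letters. Flips preserve activity, and hence $\mathcal H$.

Flipping a $(\Gamma,e)$-active couple changes $R_u(e)$ by plus or minus the couple's difference. It fixes $R_u(e')$ for every other $e'\in\Gamma$. It also fixes $T_u(a,b)$ whenever $a,b,a+b\in\Gamma$, since every relevant triple through one of its positions contains a low letter or a zero. Positions of active couples are never neighbours, so the effects of these flips add.

*The estimate.* Condition on the orbit of $u$ under flips of the couples with no position in $Z$. This fixes $u|_Z$ and the tests. We may assume that the orbit lies in $\mathcal H$.

If $u$ passes $(a,b,t)$ with witness $c$, and $c'=a+b-c$, then (2) gives
$$R_u(a)+R_u(b)-R_u(c)-R_u(c')=t+T_u(a,b)-T_u(c,c').\tag{5}$$
Regard the left side as a linear form in formal variables $R(e)$ with $e\le0.8n$, omitting the other terms. It involves at most four variables. It involves the variable chosen for this test by admissibility, because $c,c'\notin\{a,b\}$.

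If all $4k$ tests are passed, their forms therefore involve at least $4k$ variables. A basis chosen among the forms involves all these variables, so some $k$ of the forms are linearly independent.

There are at most $\binom{4k}{k}n^k\le(16n)^k$ choices of $k$ tests and witnesses with independent forms. Fix one. Let $\Gamma$ consist of all the associated numbers $a,b,c,c',a+b$, so that $|\Gamma|\le5k\le\Lambda$. Condition further on the orientations of all couples except those that avoid $Z$ and are $(\Gamma,e)$-active for some $e\le0.8n$.

The variables $R_u(e)$ with $e\in\Gamma$ and $e\le0.8n$ are now independent. Each is a constant plus a random subset sum of at least $n^{0.97}$ distinct positive integers. By [8], each takes any given value with probability at most $C_0n^{-1.455}$. All other terms in (5) are constant.

The $k$ independent equations determine $k$ of the variables from the others. The total probability is thus at most
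$$(16n\cdot C_0n^{-1.455})^k\le n^{-k/3}.\qquad∎$$

## 5. Recovering the ends

**Proposition 6.** *Fix $J\ge1$ and $\varepsilon>0$. For large $n$ there is a set $\mathcal G_1$ of at least $(1-\varepsilon)n!$ permutations with the following property. If $u,v\in\mathcal G_1$ and $u\sim v$, then one of $v,\tilde v$ agrees with $u$ in the first $J$ and the last $J$ positions.*

**Proof.** Let $B\ge\max(J,3600)$ be a large constant. Throughout the proof, $(i,j)$ ranges over pairs with $i,j\ge0$ and $i+j\le B$. The *end letters* of a permutation are its first $B+1$ and last $B+1$ letters. Put
$$w^u_{ij}=\min(u_{1+i},u_{n-j}),\qquad D^u_p(i,j)=\sum_{l=-i}^{j}\max\big(w^u_{i+l,\,j-l}-u_{p+l},\,0\big).$$

Let $I$ be the set of integers in $[n/4,n/3]$. For $p\in I$ put $\bar p=n+1-p$. With $a=p-1-i$ and $b=n-j-p$, the definitions give
$$D^u_p(i,j)=R_u(a+b)-T_u(a,b),\qquad D^u_{\bar p}(j,i)=R_u(a+b)-T_u(b,a).\tag{6}$$

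Call $p\in I$ a *pit* of $v$ if $v_p$ is smaller than all end letters of $v$, while each $v_{p+l}$ with $0<|l|\le B$ is larger than all of them. At a pit,
$$D^v_p(i,j)=w^v_{ij}-v_p.\tag{7}$$

*The set $\mathcal G_1$.* Let $\mathcal G_1$ consist of the regular $u$ with the following four properties, where $\gamma>0$ is a small constant.

**(E1)** For every $i<J$, at least $3602$ indices $j\le B-J$ satisfy $u_{n-j}>u_{1+i}$. The same holds for $\tilde u$.

The rank of $u_{1+i}$ among the letters being compared is uniform. So (E1) fails with probability at most $\varepsilon/3$ if $B$ is large.

**(E2)** The permutation $u$ has at least $\gamma n$ pits.

For small $\beta>0$, all end letters lie in $(\beta n,(1-\beta)n)$ with probability at least $1-\varepsilon/3$. Count the $p\in I$ with $u_p\le\beta n$ and $u_{p+l}\ge(1-\beta)n$ for $0<|l|\le B$. This count has mean $(1+o(1))\beta^{2B+1}n/12$ and is concentrated. So we may take $\gamma=\beta^{2B+1}/24$.

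**(E3)** Every nonzero linear form with coefficients in $\{0,\pm1\}$ in the letters $u_{p+l},u_{\bar p+l}$ ($|l|\le B$) takes each value for at most $n^{2/3}$ positions $p\in I$.

For a fixed form and value, the count has mean $O(1)$ and changes by $O_B(1)$ under an exchange. Concentration and a union bound over $O_B(n)$ cases show that (E3) holds with high probability.

**(E4)** For no $v\in\mathcal S_n$ and $p_1,\dots,p_B\in I$ does $u$ pass an admissible family of $60B$ tests of the form
$$\big(p-1-i,\ \ n-j-p,\ \ D^u_p(i,j)-w^v_{ij}+v_p\big),\qquad p\in\{p_1,\dots,p_B\}.\tag{8}$$

Such a family is specified by $B$ positions, $3B+2$ letters of $v$, and $O_B(1)$ further choices. Once these are fixed, it depends only on the letters of $u$ in $O_B(1)$ fixed positions. By Lemma 5 with $k=15B$, the probability that $\mathcal H$ holds and (E4) fails is $O_B(n^{4B+2}n^{-5B})=o(1)$.

Hence $|\mathcal G_1|\ge(1-\varepsilon)n!$ for large $n$.

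*Most pits have few bad pairs.* Let $u\sim v$ lie in $\mathcal G_1$. Call $(i,j)$ *good* at a pit $p$ of $v$ if
$$w^v_{ij}-v_p=D^u_p(i,j)\qquad\text{or}\qquad w^v_{ij}-v_p=D^u_{\bar p}(j,i),\tag{9}$$
and *bad* otherwise. By (6), (7) and Corollary 4(1), $u$ passes the test (8) for every bad pair.

A set of more than $3600$ pairs contains 60 pairs with distinct values of $i$, or 60 with distinct values of $j$. So $B$ pits at mutual distances greater than $B$, each with more than $3600$ bad pairs, would contradict (E4). All but $O_B(1)$ pits therefore have at most $3600$ bad pairs.

*Identifying the good equations.* For each such pit, record its set of good pairs. For each good pair, also record an alternative in (9) that holds, and which summands of the corresponding $D^u$ are positive. There are $O_B(1)$ possible records, so by (E2) some set $P$ of $\Omega(n)$ pits shares one record.

For $p\in P$, each good pair gives an equation
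$$v_p=\lambda_{ij}(p)+\kappa_{ij}.$$
Here $\kappa_{ij}$ does not depend on $p$. The form $\lambda_{ij}(p)$ is either the sum of the $u_{p+l}$ over a fixed set of offsets $l\in[-i,j]$, or the sum of the $u_{\bar p+l}$ over a fixed set of offsets $l\in[-j,i]$.

By (E3), all the forms $\lambda_{ij}$ are identical. They are nonzero because the letters $v_p$ are distinct. In particular, all good pairs use the same alternative in (9).

Since $B+1>3600$, some good pair has $i=0$ and some good pair has $j=0$. The common set of offsets is therefore $\{0\}$. Fixing $p\in P$, we obtain either
$$w^v_{ij}-w^u_{ij}=v_p-u_p\quad\text{for all good }(i,j),$$
or
$$w^v_{ij}-w^u_{ji}=v_p-u_{\bar p}\quad\text{for all good }(i,j).$$

One of the $B+1$ diagonals $i+j=s$ is entirely good. Summing over it and using $R_u(n-1-s)=R_v(n-1-s)$ shows that the right side is zero. After reversing $v$ in the second case, we have $w^v_{ij}=w^u_{ij}$ for all but at most $3600$ pairs.

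Let $i<J$. By (E1), two different indices $j$ satisfy $\min(v_{1+i},v_{n-j})=u_{1+i}$. The letters of $v$ are distinct, so $v_{1+i}=u_{1+i}$. The right end is symmetric. ∎

## 6. From the ends inward

Let $J$ be a large constant. For $J<j\le n-1$ put
$$b=n-j,\qquad \eta=j^{-0.8},\qquad \ell=\lfloor j^{0.9}\rfloor,\qquad L=\lceil\log^2j\rceil.$$
We take $J$ large enough that $\eta<1/2$, $\ell\le j/3$ and $8L\ell\le j^{0.95}\le j/16$.

A pair of letters $\theta,\theta'\in[n]$ is *central* if they are distinct, the larger exceeds $\eta n$, and the smaller is less than $(1-\eta)n$. A *ramp* is a function
$$c\mapsto\min(c,\theta)-\min(c,\theta'),\qquad\theta,\theta'\in[n].$$
It is *central* if its pair of parameters is central.

A *$j$-system* consists of a set $X\subseteq[j]$ with $|X|\le4L$ and ramps $\phi_x,\psi_x$ for $x\in X$. We require that some $\phi_x$ with $x>j/2$, or some $\psi_x$ with $x\le j/2$, is central. For $a\in[\ell]$ define
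$$\Phi(a)=\sum_{x\in X}\phi_x(u_{x-a}),\qquad\Psi(a)=\sum_{x\in X}\psi_x(u_{x+b+a}).$$
Let $Z_a$ be the set of positions in $[n]$ read by these two sums, and let $Z=\bigcup_{a\le\ell}Z_a$. Then $|Z|\le8L\ell\le j^{0.95}$.

**Lemma 7.** *If $J$ is large enough and $J<j\le n-1$, then with probability at least $1-j^{-2}$, every $j$-system has $\Phi(a)+\Psi(a)\ne0$ for at least $300L$ values $a\in[\ell]$.*

**Proof.** The bound must be uniform in $n$, so we cannot take a union bound over all ramps. We use the sample compression idea of Littlestone and Warmuth [4].

Fix $X$ and designate the ramp that is required to be central. There are $j^{O(L)}$ choices. For each $a\in[\ell]$, the designated ramp reads a position $z_a\in[n]$. Discard the at most $4L$ values of $a$ for which another ramp also reads $z_a$.

Each $Z_a$ meets at most $64L^2$ of the sets $Z_{a'}$. Among the remaining values we can therefore fix a set $\mathcal A$ of size at least $\ell/(100L^2)$ whose sets $Z_a$ are pairwise disjoint.

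*Compression.* Let $\boldsymbol\theta$ be the vector of the at most $16L$ ramp parameters, and write $\Sigma_{\boldsymbol\theta}=\Phi+\Psi$. Suppose $\boldsymbol\theta$ violates the conclusion. Then $\mathcal A_0=\{a\in\mathcal A:\Sigma_{\boldsymbol\theta}(a)=0\}$ omits fewer than $300L$ elements of $\mathcal A$.

Enclose each coordinate of $\boldsymbol\theta$ between the nearest elements of $\{u_z:z\in Z\}\cup\{0,n\}$ weakly below and above it. On the resulting box, every $\Sigma(a)$ is an affine function of the parameters. Hence there is a set $\mathcal A_1\subseteq\mathcal A_0$ of size at most $16L$ whose equations $\Sigma(a)=0$ imply, within the box, the equations for all $a\in\mathcal A_0$.

A *certificate* lists $\mathcal A_1$, the set $\mathcal A\setminus\mathcal A_0$, and the positions in $Z$ (or the symbols $0,n$) that give the endpoints of the box. There are $j^{O(L)}$ certificates.

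Given a certificate, let $\hat{\boldsymbol\theta}$ be the lexicographically first parameter vector that lies in the box, satisfies the equations for $\mathcal A_1$, and makes the designated ramp central. If a violation exists, then for some certificate $\hat{\boldsymbol\theta}$ exists and $\Sigma_{\hat{\boldsymbol\theta}}$ vanishes on $\mathcal A_0$.

*A fixed certificate.* Expose the letters at the endpoint positions and in the sets $Z_a$ with $a\in\mathcal A_1$. This determines $\hat{\boldsymbol\theta}$ and touches at most $48L$ of the sets $Z_a$ with $a\in\mathcal A$. Expose the untouched sets $Z_a$ with $a\in\mathcal A_0$ one at a time, revealing $u_{z_a}$ last in each.

Put $q=\lfloor\eta n\rfloor$, so that $q\ge\eta n/2\ge j^{0.2}/2$. A central ramp is monotone and changes value between $h$ and $h+1$ for some $h$ with $q\le h\le n-q$. So it takes no common value on the $q$ smallest letters and the $q$ largest letters.

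As long as at least half of each of these two groups of letters is unexposed, each new equation $\Sigma_{\hat{\boldsymbol\theta}}(a)=0$ therefore fails with conditional probability at least $q/(2n)\ge\eta/4$. The probability that $Z$ contains at least half of either group is at most $2\cdot2^q(|Z|/n)^{q/2}\le2^{1-q}$.

The total probability of a violation is thus at most
$$j^{O(L)}\left(\exp\Big(-\frac\eta4\Big(\frac{\ell}{100L^2}-348L\Big)\Big)+2^{1-q}\right).$$
Since $\eta\ell\sim j^{0.1}$ and $j^{O(L)}=\exp(O(\log^3j))$, this is at most $j^{-2}$ for large $j$. ∎

**Proposition 8.** *For every $\varepsilon>0$ there is a $J$ such that, for large $n$, some set $\mathcal G_2$ of at least $(1-\varepsilon)n!$ permutations has the following property. If $u,v\in\mathcal G_2$ are Wilf equivalent and agree in the first $J$ and the last $J$ positions, then $v\in\{u,u^*\}$.*

**Proof.** Let $\mathcal G_2$ consist of the regular $u$ with $u_1,u_n>J^{-0.8}n$ that satisfy the following for every $j$ with $J<j\le n-1$.

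**(P1)** The first $j$ letters include at most $L$ left-to-right maxima, and the last $j$ letters include at most $L$ right-to-left maxima.

If $M$ is either count, then $\mathbb E2^M=\prod_{i\le j}(1+1/i)=j+1$. So (P1) fails with probability at most $2(j+1)2^{-L}$.

**(P2)** At most one of the following $j+2$ events occurs:
$$\min(u_x,u_{x+b})\ge(1-\eta)n\quad(x\in[j]),\qquad u_{1+b}\le\eta n,\qquad u_j\le\eta n.$$

Summing over pairs of events gives failure probability $O(j^2\eta^4+j\eta^3+\eta^2)=O(j^{-1.2})$. The only exception is $j=(n+1)/2$, where the last two events coincide and we must add $\eta=o(1)$.

**(P3)** The first $\lfloor j/3\rfloor$ letters include one that is at least $(1-\eta)n$, and so do the last $\lfloor j/3\rfloor$ letters.

This fails with probability at most $2\exp(-\eta\lfloor j/3\rfloor)$.

**(P4)** For every $j$-system there is an $a\in[\ell]$ such that $\Phi(a)+\Psi(a)\neq0$ and $u$ passes neither $(a,b,\Phi(a))$ nor $(b,a,\Psi(a))$.

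Outside an event of probability $j^{-2}$, Lemma 7 gives each system at least $300L$ values of $a$ with nonzero sum. There are at most $n^{21L}$ systems. For a fixed system, take the first $300L$ such values and choose one of the two tests for each. Each of the $2^{300L}$ patterns of choices is a rule that assigns an admissible family to $u|_Z$. By Lemma 5 with $k=75L$, for large $n$ the probability that $\mathcal H$ holds and (P4) fails is at most
$$j^{-2}+n^{21L}\,2^{300L}\,n^{-25L}\le j^{-2}+n^{-3}.$$

Summing these bounds over $j>J$ shows that $|\mathcal G_2|\ge(1-\varepsilon)n!$ if first $J$ and then $n$ are large.

Now let $u,v$ be as in the statement. We claim that
$$\min(u_x,u_y)=\min(v_x,v_y)\qquad\text{for all }x<y.\tag{10}$$
This suffices, because $\max_{y\ne x}\min(u_x,u_y)=\min(u_x,n-1)$.

Suppose (10) fails. Let $b$ be the largest distance $y-x$ at which it fails, and put $j=n-b$. The agreement at the ends gives $j>J$. Define
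$$w_x=\min(u_x,u_{x+b}),\qquad w'_x=\min(v_x,v_{x+b}),\qquad X=\{x\in[j]:w_x\ne w'_x\}.$$
Since $R_u(b)=R_v(b)$, we have $|X|\ge2$. For $x\in X$ define the ramps
$$\phi_x(c)=\min(c,u_{x+b},w'_x)-\min(c,w_x),\qquad\psi_x(c)=\min(c,u_x,w'_x)-\min(c,w_x).$$
We show that they form a $j$-system that contradicts (P4).

*Step 1: $|X|\le4L$.* Let $x\in X$, $y=x+b$ and $\alpha=\min(w_x,w'_x)$. Name the two permutations $\pi,\sigma$ so that $\min(\sigma_x,\sigma_y)=\alpha<\min(\pi_x,\pi_y)$.

If $\sigma_y=\alpha$, then for every $z<x$ the maximality of $b$ gives $\min(\pi_z,\pi_y)=\min(\sigma_z,\sigma_y)\le\alpha$. Hence $\pi_z\le\alpha$. The case $\sigma_x=\alpha$ is symmetric. Thus
$$\pi_z\le\alpha\ \text{ for all }z<x,\qquad\text{or}\qquad\pi_z\le\alpha\ \text{ for all }z>y.\tag{11}$$
So $x$ is the position of a left-to-right maximum of $u$ or $v$, or $y$ is the position of a right-to-left maximum of $u$ or $v$. Now (P1) gives $|X|\le4L$.

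*Step 2: the pair $w_x,w'_x$ is central for some $x\in X$.* Suppose the pair at $x\in X$ is not central. If both values are at least $(1-\eta)n$, then the event of (P2) indexed by $x$ occurs.

Otherwise both values are at most $\eta n$. The first and last letters of $u$ and $v$ exceed $\eta n$, so (11) forces $x=1$ or $x=j$. Accordingly $u_{1+b}\le\eta n$ or $u_j\le\eta n$.

Different elements of $X$ give different events in the list (P2). Since $|X|\ge2$, some pair is central.

*Step 3: a suitable ramp is central.* Take $x$ from Step 2 and suppose $x>j/2$. The parameters of $\phi_x$ are $\theta=\min(u_{x+b},w'_x)$ and $w_x$. If $w'_x<w_x$, then $\theta=w'_x$, so $\phi_x$ is central.

If $w'_x>w_x$, use (P3) for $v$ to choose $z<x$ with $v_z\ge(1-\eta)n$. By the maximality of $b$,
$$u_{x+b}\ge\min(u_z,u_{x+b})=\min(v_z,v_{x+b})\ge\min\big((1-\eta)n,\,w'_x\big).$$
Hence $\theta\ge\min((1-\eta)n,w'_x)>\max(w_x,\eta n)$. Since $w_x<(1-\eta)n$, the ramp $\phi_x$ is again central.

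If $x\le j/2$, the symmetric argument shows that $\psi_x$ is central. So we have a $j$-system.

*Step 4: the contradiction.* For every $a\ge1$ and every $x$, the maximality of $b$ gives $\min(v_{x-a},v_{x+b})=\min(u_{x-a},u_{x+b})$. Therefore
$$\min(v_{x-a},v_x,v_{x+b})=\min(u_{x-a},u_{x+b},w'_x).$$
Subtracting the corresponding term for $u$ and summing over $x$ gives $T_v(a,b)-T_u(a,b)=\Phi(a)$. In the same way, $T_v(b,a)-T_u(b,a)=\Psi(a)$.

By Corollary 4(2), $u$ passes $(a,b,\Phi(a))$ or $(b,a,\Psi(a))$ for every $a\in[\ell]$ with $\Phi(a)+\Psi(a)\ne0$. This contradicts (P4), and proves (10). ∎

## 7. Proof of Theorem 1

For $n\ge4$, the sets $\{u,u^*,\tilde u,\tilde u^*\}$ have four elements and partition $\mathcal S_n$. Call them *quartets*. We have $u\sim_s\tilde u$ by reversing words, and $u\sim_{ss}u^*$ by Theorem 2. So every Wilf class and every strong Wilf class in $\mathcal S_n$ is a union of quartets.

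Fix $\varepsilon>0$. Take $J$ and $\mathcal G_2$ from Proposition 8, and then $\mathcal G_1$ from Proposition 6. Let $\mathcal G$ consist of those $u$ for which both $u$ and $\tilde u$ lie in $\mathcal G_1\cap\mathcal G_2$. Then $|\mathcal G|\ge(1-4\varepsilon)n!$. By the two propositions, Wilf equivalent members of $\mathcal G$ lie in the same quartet.

Thus at most one quartet in each Wilf class meets $\mathcal G$. A class with two or more quartets therefore has at least half of its elements outside $\mathcal G$. Such classes contain at most $8\varepsilon\,n!$ permutations in total.

Since $\varepsilon$ was arbitrary, all but $o(n!)$ permutations have Wilf class equal to their quartet. Their strong Wilf class is then the same quartet. Both numbers of classes therefore lie between $(1-o(1))n!/4$ and $n!/4$. ∎
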